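# Characterization of weak convergence of solutions of kinetic equations with nonlinear collision rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns Kac-like equations on the half-line whose collision rule is a random, monotone and homogeneous function of the two incoming velocities. Apart from regularity, nothing else is required: no linearity, conservation law or contraction. It is shown that solutions growing self-similarly like $e^{ct}$ exist exactly when $c$ is at least a critical exponent $c_*$. Outside one boundary case, they are unique up to dilation and their basins of attraction are determined exactly. For $c>c_*$, the criterion is the convergence of certain moving averages of the initial tail. For $c=c_*$, it is the finiteness of a single moment, in general of fractional order, and all other data explode. The choice $c=0$ gives necessary and sufficient conditions for relaxation to equilibrium.

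## 1. Introduction

Three questions run through the literature on Kac's caricature of a Maxwellian gas [18, 21] and on its inelastic and economic variants [2, 20, 24]. Which equilibria, or self-similar solutions, are there? Which initial data do they attract? What happens to the other data?

For the Kac equation, the solution converges if the initial energy is finite and explodes otherwise [11, 15]. For the general linear rule $v'=Lv+Rw$, sufficient conditions are given in [1, 2], and the extreme scalings are treated in [8, 10]. Necessary conditions are the subject of the paper [23] by Perversi and Regazzini, which is the starting point of the present one.

These works, like the theory of generalized Maxwell models [7], rely on the Fourier or Laplace transform, and hence on the linearity of the collisions. That structure is lost as soon as, say, a trader may choose the better of two offers. The present paper addresses the three questions without it.

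Velocities are non-negative here, and may stand for speeds, energies or wealth. A particle with velocity $v$ which meets one with velocity $w$ leaves with velocity $\Phi(v,w)$, where $\Phi:[0,\infty)^2\to[0,\infty)$ is a random continuous function. The kinetic equation is
$$\partial_t\mu_t+\mu_t=Q^+(\mu_t),\tag{1.1}$$
where $Q^+(\mu)$ is the law of $\Phi(V,W)$, with $V,W$ distributed according to $\mu$ and $V,W,\Phi$ independent. The following conditions are in force throughout, for some constants $M\ge1$ and $\delta,\eta\in(0,1)$.

- **(H1)** Almost surely, $\Phi$ is non-decreasing in each variable and $\Phi(\lambda v,\lambda w)=\lambda\Phi(v,w)$ for $\lambda>0$.
- **(H2)** Almost surely, $\Phi(1,1)\le M$, and the derivatives of $s\mapsto\Phi(1,s)$ and $s\mapsto\Phi(s,1)$ are at most $Ms^{\delta-1}$ almost everywhere on $(0,1)$.
- **(H3)** If $\max(v,w)=1$, then $\Phi(v,w)$ has a density bounded by $My^{\delta-1}$.
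- **(H4)** $\mathbb P\{\Phi(v,w)\le y<\Phi(v',w)\}\ge\eta(v'-v)$ whenever $w\le v\le v'$ and $w,v,v',y\in[1-\eta,1+\eta]$.

Condition (H1) is the structural one. It makes the functions in (H2) locally Lipschitz on $(0,1]$. The other conditions express regularity and non-degeneracy. Examples are collected in Appendix B. One puts
$$L=\Phi(1,0),\qquad R=\Phi(0,1),\qquad \mathcal S(p)=\mathbb E(L^p+R^p)-1\quad(p\ge0).$$

It will be proved that there is a critical growth rate $c_*$, which depends on the whole of $\Phi$ and not only on $(L,R)$. Suppose that $\mathcal S$ takes negative values, and let $\alpha$ be its smallest root.

- If $c_*<0$, the solution converges exactly when $v^\alpha\mu_0(v,\infty)$ converges in a certain averaged sense.
- If $c_*=0$, it converges exactly when $\mu_0$ has a finite moment of order $\alpha$.
- If $c_*>0$, every non-trivial solution explodes.

The same description holds for the rescaled velocities $e^{-ct}v$. In particular, the finite-energy criterion for the Kac equation has an analogue for rules which conserve no explicit quantity. The averaged condition is strictly weaker than the one stated to be necessary in [23]; see Remark 2.

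Nonlinear homogeneous recursions have been studied from other points of view. Stationary laws for min-plus rules on hierarchical graphs are obtained in [19]. Balanced rules, under which the logarithm of the solution spreads out, are treated in [12, 22]. Travelling waves for max-type interactions are constructed in [17]. To the author's knowledge, exact basins of attraction for general rules have not been determined before.

The proofs regard (1.1), in logarithmic variables, as a monostable front equation, and several ideas are taken from that theory. The construction of the profiles follows Weinberger [27]. The barriers are modelled on those of Fife and McLeod [14] and Rothe [25]. Entire solutions are identified by sliding, as in [3]. For the KPP equation, domains of attraction were found by Bramson [9].

The closest precedent of the moment criterion is due to Berestycki, Penington and Tough [4]. They obtain a sharp integrability condition for the pushed fronts of a free boundary problem by means of an exact transformation, and they point out that such conditions had not been established even for classical monostable equations. No exact transformation is available here. Its place is taken by a monotone functional, introduced in Subsection 3.3, which is the main new tool.

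The results are stated in Section 2 and proved in Section 3. Appendix A contains the proofs of the preparatory lemmas.

## 2. Preliminaries and statement of the main results

### 2.1. Probabilistic representation and rescaling of the solution

Run a binary Yule tree with unit rate up to time $t$. Attach independent random numbers $X_j$ with law $\mu_0$ to its leaves, and independent copies of $\Phi$ to its branching nodes. Each node receives the value of its copy of $\Phi$ at the values of its two children. Conditioning on the first branching shows that the value $V_t$ at the root has law $\mu_t$. For linear rules, this is McKean's representation.

Since $\Phi(v,w)\ge\max(Lv,Rw)$, one has
$$V_t\ge\max_j\beta_{j,t}X_j,\tag{2.1}$$
where $\beta_{j,t}$ is the product of the $L$'s and $R$'s on the path to leaf $j$. The logarithms of these products form a branching random walk with $\mathbb E\sum_j\beta_{j,t}^p=e^{t\mathcal S(p)}$. By the Hammersley–Kingman–Biggins theorem [5], as $n\to\infty$,
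$$\frac1n\log\max_j\beta_{j,n}\to c_0:=\inf_{p>0}\frac{\mathcal S(p)}p\in\mathbb R\qquad\text{almost surely}.\tag{2.2}$$

For real $c$, put $\mathcal S_c(p)=\mathcal S(p)-cp$. This function is strictly convex and $\mathcal S_c(0)=1$. If $c>c_0$, it takes negative values, and $\alpha=\alpha(c)$ will denote its smallest positive root. Then $\mathcal S_c'(\alpha)<0$.

Let $\mu^{(c)}_t$ be the law of $e^{-ct}V_t$. A probability measure $\pi$ on $(0,\infty)$ is a *$c$-profile* if $\mu_0=\pi$ implies $\mu_t^{(c)}=\pi$ for all $t$. Thus the $0$-profiles are the non-trivial equilibria. One says that $\mu_t^{(c)}$ *explodes* if $e^{-ct}V_t\to+\infty$ in probability. Weak convergence always means convergence to a probability measure on $[0,\infty)$.

### 2.2. New results

The first theorem identifies the admissible scalings.

**Theorem 2.1.** *There is $c_*\in[c_0,\infty)$ such that a $c$-profile exists if and only if $c\ge c_*$. If $c<c_*$, then $\mu_t^{(c)}$ explodes for every $\mu_0\ne\delta_0$.*

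*Proof.* See Subsection 3.1.

Above the critical exponent, the limit is selected by the tail of the initial datum.

**Theorem 2.2.** *Let $c>c_*$. For every $A>0$ there is exactly one $c$-profile $\pi_A$ with $\lim_{v\to\infty}v^\alpha\pi_A(v,\infty)=A$, and there are no other $c$-profiles. Moreover, $\mu_t^{(c)}$ converges weakly if and only if there is $A\in[0,\infty)$ such that*
$$\lim_{x\to+\infty}\frac1{\lambda\sqrt x}\int_x^{x+\lambda\sqrt x}e^{\alpha y}\mu_0(e^y,\infty)\,dy=A\qquad\text{for every }\lambda>0.\tag{2.3}$$
*The limit is then $\pi_A$, where $\pi_0=\delta_0$.*

*Proof.* See Subsection 3.2.

At the critical exponent, the criterion is of a different nature.

**Theorem 2.3.** *Let $c=c_*>c_0$. Then the $c$-profile is unique up to dilation. If $\mu_0\neq\delta_0$, the following alternative holds.*

1. *If $\int v^\alpha\mu_0(dv)<\infty$, then $\mu_t^{(c)}$ converges weakly to a $c$-profile.*
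2. *If $\int v^\alpha\mu_0(dv)=\infty$, then $\mu_t^{(c)}$ explodes.*

*Proof.* See Subsection 3.3.

**Theorem 2.4.** *Let $\pi$ be a profile as in Theorem 2.3. If $\mathcal S_c$ has a second root $\theta>\alpha$, then $v^\theta\pi(v,\infty)$ has a finite and strictly positive limit as $v\to\infty$. Otherwise, all moments of $\pi$ of positive order are finite.*

*Proof.* See Subsection 3.4.

Taking $c=0$ answers the question of relaxation to equilibrium. The assumption on $\mathcal S$ below is the one made in the characterization theorems of [23], and amounts to $c_0<0$.

**Corollary 2.5.** *Suppose $\mathcal S(p)<0$ for some $p>0$, let $\alpha$ be the smallest root of $\mathcal S$, and let $\mu_0\ne\delta_0$. Then $\mu_t$ converges weakly if and only if either $c_*<0$ and (2.3) holds, or $c_*=0$ and $\int v^\alpha\mu_0(dv)<\infty$.*

**Remark 1.** In Theorem 2.3, let $\mathcal M(\mu_0)$ be the median of the limit. This functional is monotone in $\mu_0$, is homogeneous under dilations, and satisfies $\mathcal M(\mu_t)=e^{c_*t}\mathcal M(\mu_0)$. It plays the part of the temperature of a gas, or of the mean wealth of an economy. Theorem 2.4 shows that the Pareto tails found in [20] for linear trades persist for nonlinear ones.

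**Remark 2.** Condition (2.3) is a form of Borel summability; compare [6]. It holds if $v^\alpha\mu_0(v,\infty)\to A$, but also if this function is asymptotically periodic in $\log v$. Hence membership of the standard domain of attraction of a stable law is not necessary for convergence, even for linear rules. This contradicts Theorem 2.4 of the arXiv version of [23], whose proof applies an almost sure statement at one prescribed sample point. A counterexample is given in Appendix B.

**Remark 3.** Theorems 2.1–2.3 decide the convergence of $\mu_t^{(c)}$ for all $\mu_0$ and all $c$, except when $c=c_*=c_0$. In that case, only the existence of a profile is proved here. The linear theory [8, 10] suggests that logarithmic corrections then appear.

## 3. Proofs

Logarithmic variables are used from now on. Put $a=\log L$, $b=\log R$, $\ell=\log M$ and $F(y,z)=\log\Phi(e^y,e^z)$. By (H3), $a$ and $b$ are almost surely finite. Moreover,
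$$\max(y+a,z+b)\le F(y,z)\le\max(y,z)+\ell.\tag{3.1}$$
So $F$ extends continuously to $[-\infty,\infty]^2$. By (H3), $k(x;y,z):=\mathbb P\{F(y,z)>x\}$ is continuous in $(y,z)$ and uniformly Lipschitz in $x$.

Let $\mathcal U$ be the set of non-increasing right-continuous functions $u:\mathbb R\to[0,1]$. One writes $Y\sim u$ if $Y$ takes values in $[-\infty,\infty]$ and $u(x)=\mathbb P\{Y>x\}$. Translations are denoted by $u^s(x)=u(x-s)$. Define $Qu(x)=\mathbb Ek(x;Y,Z)$, with independent $Y,Z\sim u$. The map $Q$ preserves order, commutes with translations and is weakly continuous. By (3.1),
$$Qu\le2u(\cdot-\ell),\qquad Qu(\pm\infty)=2u(\pm\infty)-u(\pm\infty)^2.\tag{3.2}$$

Given $c$, the function $u(t,x)=\mathbb P\{\log V_t-ct>x\}$ solves $\mathcal Du=Qu$, where $\mathcal D=\partial_t-c\partial_x+1$. Equations and inequalities involving $\mathcal D$ are understood along the lines $x+ct=\text{const}$. Thus
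$$u(t,x)=e^{-t}u(0,x+ct)+\int_0^te^{-s}Qu(t-s)(x+cs)\,ds.\tag{3.3}$$
The $c$-profiles correspond to the *waves with speed $c$*. These are the non-constant $\phi\in\mathcal U$ such that
$$\phi(x)=\int_0^\infty e^{-s}Q\phi(x+cs)\,ds.\tag{3.4}$$
By (3.2), waves satisfy $\phi(-\infty)=1$ and $\phi(+\infty)=0$, and the only constant solutions of (3.4) are $0$ and $1$. Any weak limit of $u(t)$ as $t\to\infty$ solves (3.4). Also by (3.2), $u(t,-\infty)$ solves the logistic equation, so it increases to $1$ if $\mu_0\neq\delta_0$.

For $u,\tilde u\in\mathcal U$, with $Y\sim u$ and $Z\sim\tilde u$, define the positive operator
$$\mathcal K_{u,\tilde u}g(x)=\mathbb E\int g(y)\,k(x;dy,Z)+\mathbb E\int g(z)\,k(x;Y,dz).$$
Integration by parts gives
$$Qu-Q\tilde u=\mathcal K_{u,\tilde u}(u-\tilde u),\qquad \mathcal K_{u,\tilde u}1(x)=\mathbb P\{Z+b\le x\}+\mathbb P\{Y+a\le x\}\le2.\tag{3.5}$$
In particular, $\mathcal K_0:=\mathcal K_{0,0}$ acts by $\mathcal K_0g(x)=\mathbb E[g(x-a)+g(x-b)]$.

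By (3.5), the Picard iterates for (3.3) converge, and this yields the following *comparison principle*. Suppose $\bar u\ge0$, and $\mathcal D\bar u\ge Q\tilde u$ at each time $t$ for every $\tilde u\in\mathcal U$ with $\tilde u\le\bar u(t)$. Then $u(0)\le\bar u(0)$ implies $u\le\bar u$. The symmetric statement holds for lower barriers bounded by $1$.

A solution is called *tight* if $\sup_tu(t,x)\to0$ as $x\to+\infty$, and *entire* if it is defined for all $t\in\mathbb R$. Convergent solutions are tight. The integral in (3.3) is uniformly Lipschitz in $(t,x)$. So, if $t_n\to\infty$, a subsequence of $u(t_n+\cdot,\cdot)$ converges locally uniformly to an entire solution, which will be called a *limit solution*.

Six lemmas are needed. Their proofs are in Appendix A.

**Lemma 3.1.** *Let $\phi$ be a wave with speed $c$.*

*(i) $\phi$ is Lipschitz. Its density $f=-\phi'$ satisfies $f\le C\phi(\cdot-\ell)$ and $f(-\infty)=0$, and is bounded away from zero on compact sets.*

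*(ii) For each $N$ there is $\beta_N>0$ with the following property. If $d\ge0$ is bounded and $\mathcal Dd=\mathcal K_{u(t),\phi}d$ for some family $u(t)\in\mathcal U$, then $d(t+1,x)\ge\beta_N\int_{-N}^Nd(t,y)\,dy$ for $|x|\le N$.*

In the remaining lemmas, $c>c_0$. Fix $0<\rho<\min(\delta^2,\delta\alpha)/4$ with $\mathcal S_c(\alpha+2\rho)<0$, and put
$$r=\alpha-\rho,\qquad q=\alpha+\rho,\qquad q_1=\alpha+2\rho,$$
$$\omega(x)=\min(1,e^{-qx}),\qquad\psi_p(x)=(e^{px}-1)^+.$$

**Lemma 3.2.** *Let $u,\tilde u\in\mathcal U$ be bounded by $Be^{-rx}$.*

*(i) If $g\in\mathcal U$ obeys the same bound, then $|Qu-\mathcal K_0u|+|\mathcal K_{u,\tilde u}g-\mathcal K_0g|\le C_Be^{-q_1x}$.*

*(ii) If $r\le p\le\alpha$, and $g\ge0$ is bounded with $\int g\psi_p<\infty$, then*
$$\int\psi_p\,\mathcal K_{u,\tilde u}g\,dx\ge\int_0^\infty g(y)\big[(1+\mathcal S(p))e^{py}-C_Be^{(p-\rho)y}\big]dy.$$

Let $P_t$ be the positive semigroup which solves $\mathcal D\zeta=\mathcal K_0\zeta$. It multiplies $e^{-px}$ by $e^{t\mathcal S_c(p)}$. Given a solution $u$, put $h(x)=e^{\alpha x}u(0,x)$. Conjugating the generator by $e^{\alpha x}$ gives
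$$H_t(x):=e^{\alpha x}P_tu(0)(x)=\mathbb Eh(x+\xi_t).\tag{3.6}$$
Here $\xi$ is the Lévy process with drift $c$ and finite jump measure $\mathbb E[L^\alpha;-a\in dy]+\mathbb E[R^\alpha;-b\in dy]$. It is non-lattice and has all moments. Its mean is $m=-\mathcal S_c'(\alpha)>0$ and its variance is $\sigma^2=\mathcal S''(\alpha)$, per unit time.

**Lemma 3.3.** *If $u$ is tight, then $u(t,x)\le B_pe^{-px}$ for each $p\in(0,\alpha)$, and*
$$|e^{\alpha x}u(t,x)-H_t(x)|\le Ce^{-2\rho x}\qquad(t\ge0,\ x\in\mathbb R).\tag{3.7}$$

**Lemma 3.4.** *If $\sup_tH_t(0)<\infty$, or if (2.3) holds, then $H_t(x)\le C\sqrt{1+x^+}$ for all $t,x$, and $H_t(x)-H_t(0)\to0$ for each $x$ as $t\to\infty$. Moreover, (2.3) is equivalent to $H_t(0)\to A$.*

Apply these two lemmas to a wave $\phi$ with speed $c$, and let $t\to\infty$ along a sequence on which $H_t(0)$ converges. One obtains a constant $A(\phi)\ge0$ such that
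$$|\phi(x)-A(\phi)e^{-\alpha x}|\le Ce^{-q_1x}.\tag{3.8}$$

**Lemma 3.5.** *Let $\phi$ be a wave with speed $c'\le c$. There are positive constants $\kappa,C_1$ and $\varepsilon_0\le\min(1/8,\kappa/C_1)$ with the following property. Let $u$ solve $\mathcal Du=Qu$. Let $s(t),\varepsilon(t)$ be Lipschitz, with $|s'|\le\kappa$, $0\le\varepsilon\le\varepsilon_0$ and $\varepsilon'+\kappa\varepsilon\ge0$. Then each of the following inequalities holds for all $t\geq0$ if it holds for $t=0$.*

*(i) $u\le\phi^s+\varepsilon\omega^s$, provided that $s'+c-c'\ge C_1\varepsilon$.*

*(ii) $u\ge\phi^s-\varepsilon\omega^s$, provided that $c'=c$ and $s'\le-C_1\varepsilon$.*

*(iii) $u\le\phi^s+\varepsilon\omega^s+\min(1,e^{qx})P_tu(0)$, provided that $s'+c-c'\ge C_1\varepsilon$, $|s|\le1$, $\gamma\le\varepsilon_0$ and $\varepsilon'+\kappa\varepsilon\ge C_1\gamma$. Here $\gamma(t):=\sup_xe^{-\rho|x|}H_t(x)$.*

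Suppose $c'=c$, and put $C_2=C_1/\kappa$. For $\varepsilon\le\varepsilon_0$, parts (i) and (ii) give
$$\pm(u(0)-\phi^s)\le\varepsilon\omega^s\ \Longrightarrow\ \pm(u(t)-\phi^{s_t})\le\varepsilon_t\omega^{s_t},\tag{3.9}$$
where $\varepsilon_t=\varepsilon e^{-\kappa t}$ and $s_t=s\pm C_2(\varepsilon-\varepsilon_t)$. For an entire solution $U$, sending the initial time to $-\infty$ gives
$$\pm(U(t)-\phi^s)\le\varepsilon\omega^s\ \text{ for all }t\ \Longrightarrow\ \pm(U(t)-\phi^{s\pm C_2\varepsilon})\le0\ \text{ for all }t.\tag{3.10}$$
One more observation is useful for starting comparisons. For any wave $\phi$, any $g\in\mathcal U$ and any $\varepsilon>0$,
$$g\le Ce^{-qx}\ \Longrightarrow\ g\le\phi^s+\varepsilon\omega^s\ \text{ for all large }s.\tag{3.11}$$
Indeed, if $\phi(-N)\ge1-\varepsilon$, then the right-hand side is at least $1$ for $x\le s-N$, and $g\le\varepsilon\omega^s$ elsewhere when $s$ is large.

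**Lemma 3.6.** *Suppose there is a wave $\phi$ with speed $c$ and $A(\phi)>0$. Let $U$ be an entire solution with $|U(t,x)-A'e^{-\alpha x}|\le Ce^{-q_1x}$ for all $t,x$. If $A'=0$, then $U=0$. If $A'>0$, then $U=\phi^s$, where $A(\phi)e^{\alpha s}=A'$.*

### 3.1. Proof of Theorem 2.1

One first shows that, for each $c$, either there is a wave or all non-trivial solutions explode.

For $0<\varepsilon\le1/2$, put $Q_\varepsilon u=\max(Qu,\varepsilon\mathbb I_{(-\infty,0)})$. Let $u_\varepsilon$ solve $\mathcal Du=Q_\varepsilon u$ with $u_\varepsilon(0)=0$. By comparison, $u_\varepsilon$ increases with $t$. Its limit $\phi_\varepsilon$ solves (3.4) with $Q_\varepsilon$ in place of $Q$. By (3.2), $\phi_\varepsilon(-\infty)=1$ and $\phi_\varepsilon(+\infty)\in\{0,1\}$.

Suppose $\phi_\varepsilon(+\infty)=0$ for every $\varepsilon$. Translate each $\phi_\varepsilon$ so that $0$ is a median, and take a weak limit point as $\varepsilon\to0$. Since $0\le Q_\varepsilon u-Qu\le\varepsilon$, this limit solves (3.4). It has $0$ as a median, so it is a wave.

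Suppose instead that $\phi_\varepsilon\equiv1$ for some $\varepsilon$. Then $Q_\varepsilon u_\varepsilon=Qu_\varepsilon$ from some time $T$ on. Let $u$ be a non-trivial solution. After a time shift, $u(0,-\infty)>1/2$. By compactness of $[0,T]$, one can translate $u$ so that $Qu(t)(0)>1/2$ for all $t\le T$. Then $u$ solves the modified equation on $[0,T]$, whence $u(T)\ge u_\varepsilon(T)$. After time $T$, both functions solve the original equation. Therefore $u\ge u_\varepsilon\to1$, which is explosion.

Explosion for some $c$ implies explosion for all smaller values, and excludes waves. The set of wave speeds is closed, by the same argument with medians. It contains $2M$, because $\mathbb EV_t\le e^{(2M-1)t}\mathbb EV_0$. It contains no $c<c_0$, by (2.1) and (2.2). Hence it is a half-line $[c_*,\infty)$ with $c_*\ge c_0$. ∎

### 3.2. Proof of Theorem 2.2

Let $\phi_*$ be a wave with speed $c_*$. The constants below are those of Lemma 3.5 for $\phi_*$. Put $\varepsilon=\min\{\varepsilon_0,(c-c_*)/(2C_1)\}$.

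*The profiles.* Let $\phi$ be a wave with speed $c$, and suppose $A(\phi)=0$. By (3.8) and (3.11), $\phi\le\phi_*^s+\varepsilon\omega^s$ for some $s$. Apply Lemma 3.5(i) with this constant $\varepsilon$ and with $s'=-\min\{\kappa,(c-c_*)/2\}$. The barrier tends to zero pointwise, so $\phi=0$, which is absurd. Thus $A(\phi)>0$. By Lemma 3.6, all waves with speed $c$ are translates of $\phi$. Translation by $s$ multiplies $A(\phi)$ by $e^{\alpha s}$, and the first assertion follows.

*Necessity.* Suppose $\mu_t^{(c)}$ converges. Its limit solves (3.4), so it is $\pi_A$ for some $A\ge0$. The solution is tight, and (3.7) shows that $H_t(0)$ is bounded. By (3.7), (3.8) and Lemma 3.4,
$$\limsup_{t\to\infty}|H_t(0)-A|\le Ce^{-2\rho x}\qquad\text{for every }x.$$
Hence $H_t(0)\to A$, which is (2.3).

*Sufficiency.* Assume (2.3), and replace $u(0)$ by $u(0,\cdot+n)$. By Lemma 3.4, the corresponding function $\gamma$ satisfies $\sup_t\gamma(t)\le Ce^{-\alpha n}\sqrt{1+n}$. For large $n$, one also has $u(0,\cdot+n)\le\phi_*+\varepsilon$ on $(-\infty,0)$. This gives the initial inequality in Lemma 3.5(iii), which is automatic on $[0,\infty)$. The lemma therefore applies with $s=0$ and constant $\varepsilon$, and shows that $u$ is tight.

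Return to the untranslated solution. By (3.7) and Lemma 3.4, every limit solution $U$ satisfies $|U-Ae^{-\alpha x}|\le Ce^{-q_1x}$. Lemma 3.6 identifies $U$ with $\pi_A$, and the convergence follows. ∎

### 3.3. Proof of Theorem 2.3

Let $\phi$ be a wave with speed $c=c_*>c_0$.

**Step 1: $A(\phi)=0$.** Suppose $A(\phi)>0$, and let $u$ be the solution with $u(0)=\omega$. It is tight by (3.11) and (3.9). Hence, by (3.7),
$$u(t,x)\le e^{t\mathcal S_c(q)}e^{-qx}+Ce^{-q_1x}.$$
By Lemma 3.6, all its limit solutions vanish, so $u(t)\to0$ pointwise. Together, these two facts give $u(T)\le\omega(\cdot+1)$ for some $T$. By iteration, $u(nT)\le\omega(\cdot+n)$ for all $n$. Thus this solution does not explode for the exponent $c_*-1/T$, contrary to Theorem 2.1.

Consequently $\phi=O(e^{-q_1x})$. By Lemma 3.1, $f/\omega\to0$ at both ends of the line.

**Step 2: a monotone functional.** Let $\mu_0\ne\delta_0$. Call $(s,\varepsilon)\in\mathbb R\times[0,\varepsilon_0]$ *admissible at time $t$* if $u(t)\ge\phi^s-\varepsilon\omega^s$. Define
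$$\Sigma(t)=\sup\{s-2C_2\varepsilon:\ (s,\varepsilon)\text{ admissible at time }t\}.$$
The function $\phi-\varepsilon_0\omega$ is negative near $+\infty$, and its supremum is less than $1$. Since $u(t,-\infty)\to1$, there is an admissible pair at some time $t_0$. By (3.9), $\Sigma$ is non-decreasing on $[t_0,\infty)$. The supremum is finite and attained, because $u(t,+\infty)=0$.

Put $J(t)=\Sigma(t+1)-\Sigma(t)$. The key claim is that, for every large $N$, an optimal pair at time $t\ge t_0$ satisfies
$$\varepsilon+\int_{-N}^N|u(t,s+x)-\phi(x)|\,dx\le C_NJ(t).\tag{3.12}$$

To prove it, translate so that $s=0$. By (3.9), the pair
$$\varepsilon_1=e^{-\kappa}\varepsilon,\qquad s_1=-C_2(\varepsilon-\varepsilon_1)\in[-1,0]$$
is admissible at time $t+1$. Hence $J(t)\ge C_2(1-e^{-\kappa})\varepsilon$. This controls $\varepsilon$, and with it the negative part of $u(t)-\phi$.

It remains to control $E=\int_{-N}^N(u(t)-\phi)^+$. The difference $u-\phi$ solves the linear equation $\mathcal Dd=\mathcal K_{u,\phi}d$. Let the positive and negative parts of $u(t)-\phi$ evolve separately under this equation. Lemma 3.1(ii) and (3.5) then give
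$$u(t+1)\ge\phi+\beta_NE-e\varepsilon\qquad\text{on }[-N,N].$$
If $\beta_NE\le2e\varepsilon$, the claim follows. Otherwise, put $\lambda=\beta_N'E$. Since $\phi$ is Lipschitz and $E\le2N$, the constant $\beta_N'>0$ can be chosen so small that
$$\lambda\le1,\qquad \varepsilon_1+\frac{\lambda}{4C_2}\le\varepsilon_0,\qquad u(t+1)\ge\phi^{s_1+\lambda}\ \text{ on }[-N,N].$$
Outside $[-N,N]$, provided that $N$ is large, Step 1 gives
$$\phi^{s_1+\lambda}-\phi^{s_1}\le\frac\lambda{4C_2}\,\omega^{s_1+\lambda}.$$
Since $\omega^{s_1}\le\omega^{s_1+\lambda}$, the pair $(s_1+\lambda,\ \varepsilon_1+\lambda/(4C_2))$ is admissible at time $t+1$. Therefore $J(t)\ge\lambda/2$, and (3.12) is proved.

If $\Sigma$ is unbounded, then (3.9) shows that $u$ explodes. If $\Sigma$ is bounded, then $J(t)\to0$, and (3.12) shows that $u(t)\to\phi^{\Sigma(\infty)}$. Thus every non-trivial solution either explodes or converges to a translate of $\phi$. Applied to another wave, this proves uniqueness.

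**Step 3: a finite moment prevents explosion.** The moment condition means that $\|h\|_1<\infty$. Since $P_tu(0)$ is non-increasing,
$$\gamma(t)\le C\int e^{-\rho|x|}H_t(x)\,dx=C\int h(y)\,\mathbb Ee^{-\rho|y-\xi_t|}\,dy.$$
The process $\xi$ is transient, so the expected time it spends in a unit interval is bounded uniformly over such intervals. Hence
$$\sup_t\gamma(t)+\int_0^\infty\gamma(t)\,dt\le C\|h\|_1.$$
Translate $u(0)$ far to the left. Then $\sup\gamma\le\varepsilon_0$, $C_1\int\gamma\le\varepsilon_0/2$, and $u(0)\le\phi+\varepsilon_0/2$ on $(-\infty,0)$. Define $\varepsilon$ and $s$ by
$$\varepsilon'+\kappa\varepsilon=C_1\gamma,\quad\varepsilon(0)=\varepsilon_0/2,\qquad s'=C_1\varepsilon,\quad s(0)=0.$$
Then $\varepsilon\le\varepsilon_0$ and $0\le s\le C_2\varepsilon_0\le1$. Lemma 3.5(iii) shows that $u$ is tight. By Step 2, it converges.

**Step 4: convergence forces a finite moment.** Suppose $\Sigma$ is bounded. Then $J$ is integrable on $[t_0,\infty)$ and $u$ is tight. Put $d(t)=u(t)-\phi^{\Sigma(t)}$. By (3.12) and the Lipschitz continuity of $\phi$,
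$$d^-\le CJ(t)\,\omega,\qquad\int_{-N}^N|d|\le C_NJ(t).$$

For $r\le p<\alpha$, let $I_p(t)=\int u(t)\psi_p\,dx$. This is a bounded function of $t$, by Lemma 3.3. One has
$$I_p'=\int(Qu-u)\psi_p-c\int u\psi_p',$$
and the right-hand side vanishes when $u$ is replaced by any translate of $\phi$. Hence, with $\mathcal K=\mathcal K_{u(t),\phi^{\Sigma(t)}}$,
$$I_p'=\int(\mathcal Kd-d)\psi_p-c\int d\,\psi_p'.$$
By Lemma 3.2(i) and (3.5), $\mathcal K\omega\le C\omega$, so the contribution of $d^-$ is $O(J)$. Applying Lemma 3.2(ii) to $d^+$ gives
$$I_p'(t)\ge\int_0^\infty d^+(t,y)\big[\mathcal S_c(p)e^{py}-Ce^{(p-\rho)y}\big]dy-CJ(t),\tag{3.13}$$
with $C$ independent of $p$. Note that $\mathcal S_c(p)>0$ in this range.

Put $G(t)=\int_0^\infty d^+(t,y)e^{ry}dy$, and take $p=r$. The bracket in (3.13) exceeds $\frac12\mathcal S_c(r)e^{ry}$ for $y$ beyond some $N$, and the integral over $[0,N]$ is controlled by $J$. Thus $I_r'\ge\frac12\mathcal S_c(r)G-CJ$. Since $I_r$ is bounded, $G$ is integrable.

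Now let $C_3=\int\phi^{\Sigma(\infty)}\psi_\alpha$, which is finite by Step 1. For every $p\in[r,\alpha)$, (3.13) yields
$$I_p'\ge\mathcal S_c(p)(I_p-C_3)-C(G+J).$$
Multiply by $e^{-\mathcal S_c(p)(t-t_0)}$ and integrate over $[t_0,\infty)$. Since $I_p$ is bounded, one gets
$$I_p(t_0)\le C_3+C\int_{t_0}^\infty(G+J)\,dt.$$
The right-hand side does not depend on $p$. Letting $p\uparrow\alpha$ shows that $\int u(t_0)\psi_\alpha<\infty$. By (3.3), the same is true of $u(0)$, so $\mu_0$ has a finite moment of order $\alpha$. In view of Steps 2 and 3, the proof is complete. ∎

### 3.4. Proof of Theorem 2.4

The first part is an implicit renewal argument in the manner of Goldie [16]. Put $g=Q\phi-\mathcal K_0\phi$. Since $\phi=O(e^{-q_1x})$, one has $P_t\phi\to0$, and so $\phi=\int_0^\infty P_tg\,dt$.

If $\phi=O(e^{-px})$, then (A.2) below gives $g=O(e^{-(p+3\rho)x})$. Hence $\phi=O(e^{-p'x})$ for every $p'\le p+3\rho$ with $\mathcal S_c(p')<0$. If there is no second root, iteration proves the assertion.

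Otherwise, iteration gives $g=O(e^{-(\theta+\rho)x})$. The function $\tilde g(x)=e^{\theta x}g(x)$ is then continuous and decays exponentially at both ends. Moreover,
$$e^{\theta x}\phi(x)=\int_0^\infty\mathbb E\tilde g(x+\tilde\xi_t)\,dt,$$
where $\tilde\xi$ is defined like $\xi$, with $\theta$ in place of $\alpha$. This process is non-lattice and has negative mean. Apply the key renewal theorem on the line [13, Ch. XI] to the walk $(\tilde\xi_n)$ and to the directly Riemann integrable function $\int_0^1\mathbb E\tilde g(\cdot+\tilde\xi_t)dt$. It shows that $e^{\theta x}\phi(x)$ has a finite limit as $x\to+\infty$.

It remains to show that the limit is positive. By (3.1),
$$\mathcal D\phi=Q\phi\ge(1-\phi(x-\ell))\mathcal K_0\phi.$$
Since $\mathcal S_c(\theta+\rho)>0$, the function $z=e^{-\theta x}+e^{-(\theta+\rho)x}$ satisfies $\mathcal Dz\le(1-\phi(x-\ell))\mathcal K_0z$ on some half-line $[N,\infty)$.

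Choose $\beta>0$ such that $d=\beta z-\phi\le0$ on $[N-\ell,N]$, and let $\lambda=\sup_{x\ge N}e^{qx}d^+<\infty$. Since $a,b\le\ell$, one has $\mathcal Dd\le\lambda(1+\mathcal S(q))e^{-qx}$ on $[N,\infty)$. Put
$$\lambda'=\lambda\,\frac{1+\mathcal S(q)}{1+cq}.$$
Then $\mathcal D(d-\lambda'e^{-qx})\le0$ on $[N,\infty)$, so $d-\lambda'e^{-qx}$ has no positive maximum there. It follows that $\lambda\le\lambda'$. As $\mathcal S_c(q)<0$, this forces $\lambda=0$. Thus $\phi\ge\beta e^{-\theta x}$ on $[N,\infty)$. ∎

## Appendix A. Proofs of the lemmas

### A.1. Proof of Lemma 3.1

By (H3), the density of $F(y,z)$ at $x$ is at most
$$Me^{\delta(x-\max(y,z))}\,\mathbb I\{x\le\max(y,z)+\ell\}.$$
This gives the upper estimates on $f$ when $c=0$, since then $\phi=Q\phi$. When $c\ne0$, they follow from $cf=Q\phi-\phi$ and (3.2).

After decreasing $\eta$, condition (H4) reads
$$k(x;y',z)-k(x;y,z)\ge\eta(y'-y)\tag{A.1}$$
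whenever $z\le y\le y'$ and $x,y,y',z$ lie in an interval of length $\eta$. For $\lambda>0$, one has
$$k(x;y,z)=k(x+\lambda;y+\lambda,z+\lambda)\ge k(x+\lambda;y+\lambda,z).$$
So $F(y,z)$ has density at least $\eta$ at $x$ if $z\le y$ and $x,y,z$ lie in an open interval of length $\eta$.

Let $x_0$ be in the support of $\phi$. By the above, the density of $Q\phi$ is bounded away from zero on $|x-x_0|<\eta/2$. By (3.4), the same holds for $f$ on $|x-x_0|\le\eta/4$. Iteration completes the proof of (i).

For (ii), use (A.1) and (i) in the first term of $\mathcal K_{u,\phi}$. For $g\ge0$ and $x$ in a given compact set, they yield
$$\mathcal K_{u,\phi}g(x)\ge\beta\,(j*g)(x),\qquad j=\mathbb I_{[-\eta/4,\eta/4]},$$
with $\beta>0$ independent of $u$. Fix $n$ with $n\eta/4>2N+|c|$, and take the compact set large enough. Iterating the integral form of the equation $n$ times gives
$$d(t+1,x)\ge\frac{\beta^n}{e\,n!}\,(j^{*n}*d(t))(x+c)\qquad(|x|\le N).$$
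The function $j^{*n}$ is bounded away from zero on $[-2N-|c|,2N+|c|]$, and (ii) follows. ∎

### A.2. Proof of Lemma 3.2

(i) Put $\Delta(x;y,z)=k(x;y,z)-k(x;y,-\infty)-k(x;-\infty,z)$. Let $z\le y$ and $s=e^{z-y}$. By (H2), $0\le\Phi(1,s)-L\le Cs^\delta$. By (H3), the distribution function of $L$ is $\delta$-Hölder. Hence
$$0\le k(x;y,z)-k(x;y,-\infty)\le Cs^{\delta^2}\,\mathbb I\{y>x-\ell\}.$$
Also, $k(x;-\infty,z)\le\mathbb I\{z>x-\ell\}$. Both bounds are at most $Ce^{3\rho(z-x)}\mathbb I\{y>x-\ell\}$. The case $y\le z$ is symmetric. So, for independent $Y$ and $Z$,
$$|\mathbb E\Delta(x;Y,Z)|\le Ce^{-3\rho x}\big[\mathbb P\{Y>x-\ell\}\,\mathbb Ee^{3\rho Z}+\mathbb P\{Z>x-\ell\}\,\mathbb Ee^{3\rho Y}\big].\tag{A.2}$$
If both tails are bounded by $Be^{-rx}$, the right-hand side is at most $C_Be^{-q_1x}$, because $3\rho<r$ and $r+3\rho=q_1$.

Now $Qu-\mathcal K_0u=\mathbb E\Delta(x;Y,Y')$, with independent $Y,Y'\sim u$. Similarly,
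$$\mathcal K_{u,\tilde u}g-\mathcal K_0g=\mathbb E\Delta(x;X,Z)+\mathbb E\Delta(x;Y,X),$$
with independent $X\sim g$, $Y\sim u$ and $Z\sim\tilde u$. This proves (i).

(ii) The first term of $\mathcal K_{u,\tilde u}$ contributes
$$\int g(y)\,\mathbb E[\psi_p(F(y,Z))\,\partial_1F(y,Z)]\,dy,$$
as one checks by taking for $g$ the indicator of an interval. Here $0\le\partial_1F\le1$, so the part $y<0$ may be dropped.

If $s=e^{Z-y}\le1$, then (H2) gives
$$1-\partial_1F=\frac{s\,\partial_s\Phi(1,s)}{\Phi(1,s)}\le\min\Big\{1,\frac{Ms^\delta}{\Phi(1,s)}\Big\}\le\Big(\frac{Ms^\delta}{\Phi(1,s)}\Big)^{\rho/\delta}.$$
Since $\rho/\delta\le p$, it follows that
$$e^{pF}\partial_1F\ge e^{py}\big(L^p-M^pe^{\rho(Z-y)}\big).$$
This inequality is trivial if $Z>y$. Now use $\psi_p(F)\partial_1F\ge e^{pF}\partial_1F-1$, take expectations, and add the symmetric second term. ∎

### A.3. Proof of Lemma 3.3

Let $u$ be any solution. Let $\underline u$ solve the equation for the rule $\max(Lv,Rw)$, with $\underline u(0)=\min(u(0),e^{-\alpha x})$. The gain term of this equation is
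$$\mathcal K_0\underline u-\mathbb E[\underline u(x-a)\,\underline u(x-b)].$$
By comparison, $\underline u\le u$ and $\underline u\le P_t\underline u(0)\le e^{-\alpha x}$. So the quadratic term is at most $\min(1,Ce^{-2\alpha x})\le Ce^{-qx}$. Since $\mathcal S_c(q)<0$, Duhamel's formula gives
$$u(t)\ge P_t\underline u(0)-Ce^{-qx},$$
with $C$ independent of $u$. Fix $x_0$ such that $\beta:=\frac12e^{-\alpha x_0}-Ce^{-qx_0}>0$.

Let $0<p<\alpha$, and suppose $u(0,y)\ge e^{-py}$. Then $\underline u(0,x)=e^{-\alpha x}$ on $[py/\alpha,y]$. Choose $t$ such that $mt$ is the midpoint of this interval. If $y$ exceeds some $y_0(p)$, the law of large numbers shows that $x_0+\xi_t$ lies in the interval with probability at least $1/2$. By (3.6), $u(t,x_0)\ge\beta$.

Now let $u$ be tight, and translate it so that $\sup_tu(t,x_0)<\beta$. The preceding argument can be started at any time. It shows that $u(t,y)<e^{-py}$ for all $t$ and all $y>y_0(p)$, which is the first assertion.

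Lemma 3.2(i) and Duhamel's formula now give
$$|u(t)-P_tu(0)|\le Ce^{-q_1x}\int_0^\infty e^{s\mathcal S_c(q_1)}\,ds,$$
which is (3.7). ∎

### A.4. Proof of Lemma 3.4

One has $h\le1$ on $(-\infty,0]$, and
$$h(y+z)\le e^{\alpha z}h(y)\qquad(z\ge0).\tag{A.3}$$
Let $n_t$ be the normal density with mean $mt$ and variance $\sigma^2t$. Stone's local limit theorem [26] states that, for each $\beta>0$ and uniformly in $y$,
$$\mathbb P\{y\le\xi_t<y+\beta\}=\beta n_t(y)+o(t^{-1/2}).\tag{A.4}$$
The uniformity allows one to pass from integer to real $t$.

Split $\xi_t$ into two independent halves. If $\xi_t$ is far from its mean, then so is one of them. Apply the fourth-moment Markov inequality to that half, and (A.4) to the other. This gives, for $t\ge1$,
$$\mathbb P\{y\le\xi_t<y+1\}\le Ct^{-1/2}\big(1+|y-mt|/\sqrt t\big)^{-4}.\tag{A.5}$$

Either hypothesis of the lemma implies $\int_x^{x+\sqrt x}h\le C\sqrt x$ for $x\ge1$. This is clear for (2.3). For the other hypothesis, use (A.3) and (A.4) with $t=x/m$. Consequently, for every bounded interval $I$ and every $x$,
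$$\int_Ih\le C\Big(|I|+\sqrt{1+(\sup I)^+}\Big),\qquad h(x)\le C\sqrt{1+x^+}.\tag{A.6}$$

By (A.3), (A.5) and (A.6), for $t\ge1$ the event $j\sqrt t\le\xi_t-mt<(j+1)\sqrt t$ contributes at most
$$C(1+|j|)^{-7/2}\sqrt{1+x^+}$$
to $H_t(x)$. Summing over $j$ proves the bound on $H_t$ for $t\ge1$. For $t\le1$, it follows directly from (A.6).

For fixed $x$, the same estimate shows that large values of $|j|$ are negligible, uniformly in $t\geq1$. Divide the remaining range into cells of length $\beta$. By (A.3), the values of $h$ on a cell lie between $e^{-2\alpha\beta}$ times its mean on the next cell and $e^{2\alpha\beta}$ times its mean on the previous one. Applying (A.4) and letting $\beta\to0$, one obtains
$$H_t(x)=\int h\,n_t\,dy+o(1)\qquad(t\to\infty)$$
for each $x$. In particular, $H_t(x)-H_t(0)\to0$.

Finally, put $\nu_x(dz)=h(x+z\sqrt x)\,dz$ for $x\geq1$. By (A.6), $\nu_x[j,j+1]\le C\sqrt{1+|j|}$. Condition (2.3) says that $\nu_x\to A\,dz$ vaguely as $x\to\infty$. Let $\tilde n$ be the centred normal density with variance $\sigma^2/m$. For fixed $z$ and $t=(x+z\sqrt x)/m$,
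$$H_t(0)=(\nu_x*\tilde n)(z)+o(1)\qquad(x\to\infty).$$
Hence (2.3) implies $H_t(0)\to A$. Conversely, suppose $H_t(0)\to A$. Then every vague limit point $\nu$ of $\nu_x$ is a tempered measure with $\nu*\tilde n\equiv A$. The Fourier transform of $\tilde n$ has no zeros, so $\nu=A\,dz$. ∎

### A.5. Proof of Lemma 3.5

The function $\phi(x+(c-c')t)$ is a tight solution, so $\phi\le Be^{-rx}$ by Lemma 3.3. Let $\hat u\in\mathcal U$ satisfy $\phi-1/8\le\hat u\le B'e^{-rx}$, where $B'$ is a fixed constant. There are $\kappa>0$ and $N$, independent of $\hat u$, such that
$$\omega-c\omega'-\mathcal K_{\hat u,\phi}\omega\ge(1+q)\kappa\,\omega-C\,\mathbb I_{[-N,N]}.\tag{A.7}$$
Indeed, near $-\infty$ one has $\mathcal K_{\hat u,\phi}\omega\le1/2$, by (3.5). Near $+\infty$, Lemma 3.2(i) shows that the left-hand side is at least $(-\mathcal S_c(q)-Ce^{-\rho x})\omega$.

Put $\zeta=P_tu(0)$. Let $g=0$ in case (i), and $g=\min(1,e^{qx})\zeta$ in case (iii). Let $\bar u=\phi^s+\varepsilon\omega^s+g$. Given $\tilde u\in\mathcal U$ with $\tilde u\le\bar u(t)$, put $\hat u=\max(\tilde u,\phi^s)$ and $\mathcal K=\mathcal K_{\hat u,\phi^s}$. Since $g\le\gamma\min(1,e^{-rx})$, the translate $\hat u^{-s}$ satisfies the conditions for (A.7). By (3.5),
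$$Q\tilde u\le Q\hat u\le Q\phi^s+\varepsilon\mathcal K\omega^s+\mathcal Kg.$$
Moreover, $\mathcal D\phi^s=Q\phi^s+(s'+c-c')f^s$ and $|s'\omega'|\le q\kappa\omega$. Therefore
$$\mathcal D\bar u-Q\tilde u\ge(s'+c-c')f^s-C\varepsilon\,\mathbb I_{[s-N,s+N]}+(\varepsilon'+\kappa\varepsilon)\omega^s+\mathcal Dg-\mathcal Kg.\tag{A.8}$$

In case (iii), one has $g\le\min(\zeta,\gamma)$. The latter function, divided by $\gamma$, belongs to $\mathcal U$ and is bounded by $e^{-rx}$. So (3.5) and Lemma 3.2(i) give
$$\mathcal Kg\le2\gamma,\qquad\mathcal Kg\le\mathcal K_0\zeta+C\gamma e^{-q_1x}.$$
On the other hand, $\mathcal Dg=\mathcal K_0\zeta$ for $x>0$, and $\mathcal Dg\ge-|c|q\gamma$ for $x\le0$. Since $|s|\le1$, it follows that $\mathcal Dg-\mathcal Kg\ge-C\gamma\omega^s$.

By Lemma 3.1(i), $f$ is bounded away from zero on $[-N,N]$. Hence the right-hand side of (A.8) is non-negative if $C_1$ is large. The comparison principle proves (i) and (iii).

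For (ii), let $\tilde u\ge\phi^s-\varepsilon\omega^s$, and put $\hat u=\min(\tilde u,\phi^s)$. The same computation gives
$$Q\tilde u-\mathcal D(\phi^s-\varepsilon\omega^s)\ge-s'f^s-C\varepsilon\,\mathbb I_{[s-N,s+N]}+(\varepsilon'+\kappa\varepsilon)\omega^s\ge0.\qquad∎$$

### A.6. Proof of Lemma 3.6

Define $s_0\in[-\infty,\infty)$ by $A(\phi)e^{\alpha s_0}=A'$. One has $U\le Ce^{-\alpha x}$, while $\phi$ is bounded below by a multiple of $e^{-\alpha x}$ on every right half-line. Arguing as for (3.11), one gets $U\le\phi^s+\varepsilon_0\omega^s$ for large $s$ and all $t$. By (3.10),
$$s_*=\inf\{s:\ U(t)\le\phi^s\text{ for all }t\}<+\infty.$$

Suppose $s_*>s_0$, and translate so that $s_*=0$. Then $A'<A(\phi)$. By the tail expansions, there are $\lambda_0\in(0,1)$ and $N$ such that $U\le\phi^{-\lambda_0}$ on $[N-1,\infty)$ for all $t$. Enlarge $N$ so that $f\le1/(2C_2)$ on $(-\infty,-N+1]$.

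The function $\phi-U\ge0$ is bounded away from zero on $[N-1,N]$, uniformly in $t$. By Lemma 3.1(ii), the same is true on $[-N,N]$. Hence, for small $\lambda>0$, one has $U\le\phi^{-\lambda}$ on $[-N,\infty)$. On $(-\infty,-N]$, one has $U\le\phi\le\phi^{-\lambda}+\lambda/(2C_2)$. Thus
$$U\le\phi^{-\lambda}+\frac\lambda{2C_2}\,\omega^{-\lambda}\qquad\text{for all }t.$$
Now (3.10) gives $U\le\phi^{-\lambda/2}$, contrary to the definition of $s_*$. Therefore $s_*\le s_0$. This settles the case $A'=0$, and gives $U\le\phi^{s_0}$ otherwise.

Let $A'>0$, and choose $x_1$ such that $U\ge\frac12A'e^{-\alpha x}$ on $[x_1,\infty)$ for all $t$. Compare $U$ with the solution started, at an arbitrary time, from $\frac12A'e^{-\alpha x_1}\mathbb I_{(-\infty,x_1)}$. The limit of that solution at $-\infty$ increases to $1$. Hence $\inf_tU(t,x)\to1$ as $x\to-\infty$.

Choose $N$ with $\phi(N)\le\frac12A'e^{-\alpha x_1}$. If $s$ is sufficiently negative, then $U\ge1-\varepsilon_0e^{-qN}$ on $(-\infty,s+N]$. Moreover, $U\ge\phi^s$ both on $[s+N,x_1]$ and on $[x_1,\infty)$. So $U\ge\phi^s-\varepsilon_0\omega^s$ for all $t$. The sliding argument above, with the inequalities reversed, now gives $U\ge\phi^{s_0}$. ∎

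## Appendix B. Examples

**Choice between offers.** Let $(L_1,R_1)$ and $(L_2,R_2)$ be independent vectors in a bounded part of the positive quadrant. Assume that their densities are bounded, and are bounded away from zero near $(1/2,1/2)$. Then (H1)–(H4) hold for the linear rule $L_1v+R_1w$. They also hold for the maximum and for the minimum of $L_1v+R_1w$ and $L_2v+R_2w$.

**A fractional moment criterion.** Let $\Theta$ be uniform on $[0,1]$, and let
$$\Phi(v,w)=\Theta\,(v+w+\lambda\sqrt{vw}),\qquad\lambda\ge0.$$
Conditions (H1)–(H4) hold with $\delta=1/2$. For every $\lambda$, one has $\mathcal S(p)=(1-p)/(1+p)$ and $c_0=2\sqrt2-3<0$.

If $\lambda=0$, the exponential laws are equilibria. Theorem 2.1 gives $c_*\le0$. Theorem 2.2 excludes $c_*<0$, since these laws have no Pareto tail. By comparison, $c_*\ge0>c_0$ for all $\lambda$. So Theorem 2.3 always applies, with $\alpha\in(0,1]$ determined by
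$$1-\alpha=c_*\,\alpha(1+\alpha).$$

The inequality $\Phi\ge(2+\lambda)\Theta\sqrt{vw}$ gives $\mathbb E\log V_t\ge(\log(2+\lambda)-1)t$ when $\mu_0=\delta_1$. By Theorem 2.3 and Lemma 3.3, it follows that $c_*\ge\log(2+\lambda)-1$. Thus $\alpha\to0$ as $\lambda\to\infty$, although $(L,R)$ does not depend on $\lambda$.

**Convergence outside the standard domain of attraction.** Let $\Phi=Lv+Rw$, where $L$ and $R$ are independent with density $2(1-x)$ on $[0,1]$. Then
$$\mathcal S(p)=\frac4{(p+1)(p+2)}-1,\qquad\alpha(0)=\frac{\sqrt{17}-3}2\in(1/2,1).$$
The marginals are continuous, and the support of $(L,R)$ contains the curve $x^\alpha+y^\alpha=1$ of the positive quadrant, as required in [23]. Since $\mathbb EV_t=e^{-t/3}\mathbb EV_0$, one has $c_*\le-1/3$. Choose $\mu_0$ with
$$\mu_0(v,\infty)=v^{-\alpha}\Big(1+\tfrac14\sin\log v\Big)\qquad\text{for large }v.$$
This function is decreasing, and (2.3) holds with $A=1$. Hence $\mu_t$ converges to the equilibrium $\pi_1$, although $v^\alpha\mu_0(v,\infty)$ has no limit.
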